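\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{#1} (restated)\textbf{.}\itshape}
  {\par\medskip}

\begin{document}
\title{An Elementary Upper Bound for\\ Unbalanced Uniquely Decodable Code Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Uniquely Decodable Code Pair (UDCP) consists of sets $A,B\subseteq\{0,1\}^n$ such that $a\in A$ and $b\in B$ can always be recovered from the integer vector $a+b$. Austrin, Kaski, Koivisto, and Nederlof [ISIT 2016] proved that $|A|\ge 2^{(1-\epsilon)n}$ and $|B|=2^{\beta n}$ force $\beta\le 0.4228+\sqrt{\epsilon}$. We give a short, self-contained counting proof, which also lowers the constant to $0.4204$. In place of reverse hypercontractivity and concentration of measure, it uses a single induction on the coordinates, based on a sum-of-squares identity and H\"older's inequality.
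\end{abstract}

\section{Introduction}

On the two-user binary adder channel, each of two senders transmits a string of $n$ bits, and the receiver sees only their sum in $\mathbb{Z}^n$. Codebooks $A,B\subseteq\{0,1\}^n$ allow error-free communication exactly when the map $(a,b)\mapsto a+b$ is injective on $A\times B$. They are then called a \emph{Uniquely Decodable Code Pair (UDCP)}. It is a long-standing problem to find the possible rates $\alpha=\log_2(|A|)/n$ and $\beta=\log_2(|B|)/n$.

The best known construction, due to Yu~\cite{Yu}, has $\alpha+\beta>1.3186$. Our subject is the \emph{unbalanced case}, in which $\alpha$ is close to $1$. Here Kasami et al.~\cite{KLWY} reached $\beta=0.25$ in the limit, and Wiman~\cite{Wiman} raised this to $0.2563$.

In the other direction, the classical bound $\alpha+\beta\le1.5$ (see~\cite{Lindstrom,Tilborg}) was only recently lowered, to about $1.4884$ by Zhang~\cite{Zhang} and then to $1.4801$ by Yu~\cite{Yu}. More is known as $\alpha\to1$. Urbanke and Li~\cite{UL} obtained $\beta\le0.4921$ by playing an isoperimetric inequality against van Tilborg's bound~\cite{Tilborg} on the number of pairs $(a,b)$ at a given Hamming distance. Ordentlich and Shayevitz~\cite{OS} obtained $\beta\le0.4798$. Austrin, Kaski, Koivisto, and Nederlof~\cite{AKKN} then proved that $\alpha\ge1-\epsilon$ implies $\beta\le0.4228+\sqrt\epsilon$. They choose about half of the coordinates so that $B$ has a large projection, and pass to a subset of $A$ whose fibers over these coordinates are all large. They then estimate the probability that two partly correlated strings land in $A\times B$: from above by concentration of measure and an encoding argument, and from below by the reverse small set expansion theorem of Mossel et al.~\cite{MORSS}, which rests on Borell's reverse hypercontractive inequality~\cite{Borell}. A last inequality in $\epsilon$ is checked by computer.

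Later work on the unbalanced case strengthened the isoperimetric input to this argument. Ordentlich, Polyanskiy, and Shayevitz~\cite{OPS} calculated that a conjectured sharp form of it would give $\beta\le0.4177$ as $\epsilon\to0$, and Yu, Anantharam, and Chen~\cite{YAC} established that bound.

\subsection*{Our Contribution}

We show that the theorem of Austrin et al.\ has a short proof from first principles. We prove it for all $n$ and all $\epsilon$, with $0.4228$ replaced by the slightly smaller constant
\[
\beta_0=\tfrac18\log_2\tfrac{72}{7}=0.42032\ldots
\]

\begin{theorem}[Main Theorem]\label{thm:main}
Every UDCP $A,B\subseteq\{0,1\}^n$ with $|A|\ge2^{(1-\epsilon)n}$ and $|B|=2^{\beta n}$ satisfies $\beta\le\beta_0+\sqrt\epsilon$. In particular, $\beta\le0.4228+\sqrt\epsilon$.
\end{theorem}

The contribution is the simplicity of the proof; the constant does not reach the limiting value $0.4177$ of~\cite{YAC}. From Austrin et al.\ we take the plan of splitting the coordinates in two and bounding a weighted count of pairs from both sides. Two changes make the rest of their apparatus unnecessary.

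First, we give weight $2$ to agreement on the coordinates that they leave uncorrelated. The upper bound then becomes a one-line product formula, with no need to regularize $A$ or to discard pairs at atypical distances. Second, we ask for a lower bound that is \emph{quadratic} in the size of the smaller code. For this exponent, the one-coordinate inequality comes from completing a square, and a direct induction on the two sets replaces the isoperimetric theorem. There are no $o(1)$ terms, no passage to large $n$, and no computer verification.

The techniques inside the induction have well-known precedents. Our lower bound is of reverse hypercontractive type, and such inequalities are usually proved by reduction to one coordinate~\cite{Borell,MORSS}. Kauers et al.~\cite{KOTZ} gave sum-of-squares proofs of reverse hypercontractivity. The estimate $\cosh x\le e^{x^2/2}$ plays the same role here as in the method of bounded differences~\cite{McDiarmid}. No result from any of the cited papers is assumed below.

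\section{Notation and Preliminaries}

\subsection{Notation}

Let $[n]=\{1,\ldots,n\}$. We identify a binary vector with its support, and write $x\symdiff y$ for the coordinatewise XOR of $x$ and $y$. A set $L\subseteq[n]$ \emph{determines} a family $C\subseteq\{0,1\}^n$ if no two distinct members of $C$ agree on all of $L$. In that case $|C|\le2^{|L|}$.

\subsection{Two Inequalities}

The first inequality will account for the smaller code, and the second for the larger one.

\begin{observation}\label{obs:square}
For all real $s,t$, we have $\sqrt{(7s^2+t^2)(s^2+7t^2)}\ge\frac{\sqrt{63}}{4}(s+t)^2$.
\end{observation}

\begin{proof}
Expanding both sides shows that
\[
16(7s^2+t^2)(s^2+7t^2)=63(s+t)^4+(7s^2-18st+7t^2)^2.\qedhere
\]
\end{proof}

\begin{observation}\label{obs:holder}
For all $p,q\ge0$ and $u,v,k>0$,
\[
p^{k+1}u+q^{k+1}v\;\ge\;(p+q)^{k+1}\,2^{-k}\sqrt{uv}\,\exp\Bigl(-\frac{\ln^2(u/v)}{8k}\Bigr).
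\]
\end{observation}

\begin{proof}
H\"older's inequality gives $(p+q)^{k+1}\le(p^{k+1}u+q^{k+1}v)(u^{-1/k}+v^{-1/k})^k$. Since $\cosh x\le e^{x^2/2}$, the last factor satisfies
\[
(u^{-1/k}+v^{-1/k})^k=\frac{2^k}{\sqrt{uv}}\cosh^k\Bigl(\frac{\ln(u/v)}{2k}\Bigr)\le\frac{2^k}{\sqrt{uv}}\exp\Bigl(\frac{\ln^2(u/v)}{8k}\Bigr).\qedhere
\]
\end{proof}

\subsection{UDCPs}

The equations $a-b=a'-b'$ and $a+b'=a'+b$ are equivalent, which gives the following standard fact.

\begin{observation}\label{obs:diff}
For a UDCP $A,B$, the map $(a,b)\mapsto a-b$ is injective on $A\times B$.
\end{observation}

\section{Proof Overview of Main Bound}

We count pairs of codewords, giving more weight to pairs that agree in many places.

\begin{definition}
Given $L\subseteq[n]$, let $w_i=7$ for $i\in L$ and $w_i=2$ for $i\notin L$. For $A,C\subseteq\{0,1\}^n$, put
\[
W_L(A,C)=\sum_{a\in A}\,\sum_{b\in C}\ \prod_{i:\,a_i=b_i}w_i.
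\]
\end{definition}

Unique decodability keeps this count small.

\begin{lemma}\label{lem:upper}
For every UDCP $A,C\subseteq\{0,1\}^n$ and every $L\subseteq[n]$, we have $W_L(A,C)\le\prod_{i=1}^n(w_i+2)$.
\end{lemma}

On the other hand, the count grows at least quadratically with $|C|$, provided that $L$ determines $C$. This holds whether or not the pair is uniquely decodable.

\begin{lemma}\label{lem:lower}
Let $A,C\subseteq\{0,1\}^n$, and suppose that $L\subseteq[n]$ determines $C$. Let $c_i=\sqrt{63}/4$ for $i\in L$ and $c_i=\sqrt2$ for $i\notin L$. Then for every real $k>0$,
\[
W_L(A,C)\ge|A|^{k+1}|C|^2\prod_{i=1}^n\gamma_i,
\qquad\text{where}\quad
\gamma_i=2^{-k}c_i\exp\Bigl(-\frac{\ln^2w_i}{8k}\Bigr).
\]
\end{lemma}

We prove these two lemmas in Sections~\ref{sec:upper} and~\ref{sec:lower}. To use them, we need a large part of $B$ that is determined by few coordinates. The next lemma supplies one. It is an exact form of~\cite[Lemma~5]{AKKN}, obtained by using both sums and differences, as van Tilborg~\cite{Tilborg} does.

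\begin{lemma}\label{lem:half}
For every UDCP $A,B\subseteq\{0,1\}^n$ there are $C\subseteq B$ and $L\subseteq[n]$ such that $L$ determines $C$, $|L|\le n/2$, and $|C|\ge|A||B|/2^n$.
\end{lemma}

\begin{proof}
By the pigeonhole principle, some $z\subseteq[n]$ equals $a\symdiff b$ for at least $|A||B|/2^n$ pairs $(a,b)\in A\times B$. The set $C=\{b\in B:b\symdiff z\in A\}$ has one element for each of these pairs. For such a pair,
\[
(a-b)_i=\begin{cases}1-2b_i&\text{if }i\in z,\\0&\text{if }i\notin z,\end{cases}
\qquad\quad
(a+b)_i=\begin{cases}1&\text{if }i\in z,\\2b_i&\text{if }i\notin z.\end{cases}
\]
Each of $a-b$ and $a+b$ identifies the pair. Hence each of $z$ and $[n]\setminus z$ determines $C$, and we let $L$ be the smaller of the two.
\end{proof}

\section{Combining the Bounds}

We now deduce the main theorem from the three lemmas.

\begin{restated}{Theorem~\ref{thm:main}}
Every UDCP $A,B\subseteq\{0,1\}^n$ with $|A|\ge2^{(1-\epsilon)n}$ and $|B|=2^{\beta n}$ satisfies $\beta\le\beta_0+\sqrt\epsilon$. In particular, $\beta\le0.4228+\sqrt\epsilon$.
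\end{restated}

\begin{proof}
Take $C$ and $L$ from Lemma~\ref{lem:half}. Then $A,C$ is a UDCP, and
\begin{equation}\label{eq:size}
2^{(\beta-\epsilon)n}\le|C|\le2^{n/2}.
\end{equation}
For any $k>0$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\[
\Bigl(\frac{|A|}{2^n}\Bigr)^{k+1}|C|^2\le\prod_{i=1}^n\frac{w_i+2}{2c_i}\exp\Bigl(\frac{\ln^2w_i}{8k}\Bigr).
\]
The ratio $(w_i+2)/(2c_i)$ equals $\sqrt{36/7}$ for $i\in L$ and $\sqrt2$ for $i\notin L$. Thus the factors with $i\in L$ are the larger ones, and there are at most $n/2$ of them. It follows that
\[
2^{-(k+1)\epsilon n}\cdot2^{2(\beta-\epsilon)n}\le\Bigl(\frac{72}{7}\Bigr)^{n/4}\exp\Bigl(\frac{(\ln^27+\ln^22)\,n}{16k}\Bigr).
\]
Take binary logarithms and divide by $2n$. As $(\ln^27+\ln^22)/(32\ln2)=0.192\ldots<1/5$, we obtain
\[
\beta\le\beta_0+\frac1{5k}+\frac{(k+3)\epsilon}{2}.
\]
Choosing $k=1/\sqrt\epsilon$, or letting $k\to\infty$ if $\epsilon=0$, yields
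\[
\beta\le\beta_0+0.7\sqrt\epsilon+1.5\epsilon.
\]
This proves the theorem when $\sqrt\epsilon\le0.2$. When $0.2\le\sqrt\epsilon\le0.8$, we have $\sqrt\epsilon-\epsilon\ge0.16$, so~\eqref{eq:size} gives $\beta\le0.5+\epsilon\le0.34+\sqrt\epsilon$. When $\sqrt\epsilon\ge0.8$, the trivial bound $\beta\le1$ suffices.
\end{proof}

\section{Upper Bound Proof}\label{sec:upper}

The upper bound is a weighted form of van Tilborg's count of differences~\cite{Tilborg}.

\begin{restated}{Lemma~\ref{lem:upper}}
For every UDCP $A,C\subseteq\{0,1\}^n$ and every $L\subseteq[n]$, we have $W_L(A,C)\le\prod_{i=1}^n(w_i+2)$.
\end{restated}

\begin{proof}
By Observation~\ref{obs:diff}, each vector $d$ equals $a-b$ for at most one pair $(a,b)\in A\times C$. Hence
\[
W_L(A,C)\le\sum_{d\in\{-1,0,1\}^n}\ \prod_{i:\,d_i=0}w_i=\prod_{i=1}^n(w_i+2).\qedhere
\]
\end{proof}

\section{Lower Bound Proof}\label{sec:lower}

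For the lower bound we remove the coordinates one at a time, starting with those in $L$. Once these are gone, at most one word of $C$ remains in each branch of the induction.

\begin{restated}{Lemma~\ref{lem:lower}}
Let $A,C\subseteq\{0,1\}^n$, and suppose that $L\subseteq[n]$ determines $C$. Let $c_i=\sqrt{63}/4$ for $i\in L$ and $c_i=\sqrt2$ for $i\notin L$. Then for every real $k>0$,
\[
W_L(A,C)\ge|A|^{k+1}|C|^2\prod_{i=1}^n\gamma_i,
\qquad\text{where}\quad
\gamma_i=2^{-k}c_i\exp\Bigl(-\frac{\ln^2w_i}{8k}\Bigr).
\]
\end{restated}

\begin{proof}
We use induction on $n$. If $n=0$, then $|A|,|C|\in\{0,1\}$ and both sides equal $|A||C|$. So let $n\ge1$. We may assume that $C\ne\emptyset$ and, after reordering the coordinates, that either $n\in L$ or $L=\emptyset$.

For $j\in\{0,1\}$, let $A_j=\{x\in\{0,1\}^{n-1}:(x,j)\in A\}$, and define $C_j$ likewise. The set $L'=L\setminus\{n\}$ determines both $C_0$ and $C_1$. Put
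\[
u=w_n|C_0|^2+|C_1|^2,\qquad v=|C_0|^2+w_n|C_1|^2.
\]
These numbers are positive, and $1/w_n\le u/v\le w_n$. They also satisfy
\begin{equation}\label{eq:uv}
\sqrt{uv}\ge c_n|C|^2.
\end{equation}
Indeed, if $n\in L$, this is Observation~\ref{obs:square}. If $L=\emptyset$, then $|C|=1$ and $\{u,v\}=\{1,2\}$, so both sides equal $\sqrt2$.

Now group the pairs by their last bits. Applying first the induction hypothesis, and then Observation~\ref{obs:holder} with~\eqref{eq:uv} and $\ln^2(u/v)\le\ln^2w_n$, we get
\begin{align*}
W_L(A,C)&=w_nW_{L'}(A_0,C_0)+W_{L'}(A_0,C_1)+W_{L'}(A_1,C_0)+w_nW_{L'}(A_1,C_1)\\
&\ge\bigl(|A_0|^{k+1}u+|A_1|^{k+1}v\bigr)\prod_{i=1}^{n-1}\gamma_i\\
&\ge|A|^{k+1}|C|^2\,\gamma_n\prod_{i=1}^{n-1}\gamma_i.\qedhere
\end{align*}
\end{proof}

\end{document}
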